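\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title[Counting restricted rational approximations]{Counting rational approximations with restricted numerators and denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Harman proved that, under the natural divergence condition, the inequality
\[
|n\alpha-m|<\psi(n)
\]
has infinitely many solutions in primes $m,n$ for almost all $\alpha>0$. We count the solutions when the numerators come from any set that does not correlate with the functions $m^{it}$ and the denominators come from an arbitrary set. This gives an asymptotic formula for ratios of shifted primes with $\psi(n)=n^{-\tau}$ for every $0\le\tau<1$, and for ratios of primes with every $\psi$ of regular growth that satisfies Harman's condition.
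\end{abstract}

\maketitle

\section{Introduction}

Let $\psi:\mathbb{N}\to(0,1]$ be non-increasing, and let $\cA$ and $\cB$ be sets of positive integers. For $\alpha>0$, write $R(N;\alpha)$ for the number of solutions to
\begin{equation}\label{eq:ineq}
|n\alpha-m|<\psi(n),\qquad m\in\cA,\quad n\in\cB,\quad n\le N.
\end{equation}
When $\cA=\cB=\mathbb{N}$ and $\sum\psi(n)$ diverges, Khintchine's theorem says that $R(N;\alpha)$ tends to infinity for almost all $\alpha$, and Schmidt \cite{Schmidt} proved that it is asymptotic to $2\sum_{n\le N}\psi(n)$.

Restricting the denominators alone does little harm, since the fractions with a given denominator remain evenly spaced. The problem with both variables restricted was taken up by Harman; see Chapter 6 of \cite{HarmanBook}. He obtained asymptotic formulas for numerators that are squarefree or lie in an arithmetic progression \cite{HarmanI,HarmanII}. For two primes \cite{HarmanIII}, he showed that $R(N;\alpha)\to\infty$ almost everywhere if
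\begin{equation}\label{eq:div}
\sum_{n\ge2}\frac{\psi(n)}{(\log n)^2}=\infty.
\end{equation}
Jones \cite{Jones} carried this to higher dimensions. Prime approximations on curves and lines have been studied by Harman and Jones \cite{HJ}, Baier and Ghosh \cite{BG}, and Jiang \cite{Jiang}, and Li and Pan \cite{LP} gave a lower bound for the number of primes of the form $\lfloor\alpha p+\beta\rfloor$. As far as we know, the analogue of Schmidt's formula for general $\cA$ and $\cB$ has remained open, and it has not been established in the range of Harman's theorem for two primes.

The difficulty is that fractions with denominator near $X$ must be equidistributed in almost all intervals not much longer than $X^{-2}$. Suppose that $\psi(n)=n^{-\tau}$ and that both sets are the primes. A zero-density estimate $N(\sigma,T)\ll T^{c(1-\sigma)+\epsilon}$, used in the usual way, reaches $\tau<4/c-1$. The exponent $c=30/13$ of Guth and Maynard \cite{GM} thus stops at $\tau=11/15$, and the full range by this route calls for the density hypothesis. For a general set there is no explicit formula to begin with.

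We will only need a weak assumption on $\cA$. Let $\rho:(0,\infty)\to[0,1]$ be continuously differentiable, with $x\rho'(x)$ bounded. We call $\cA$ \emph{regular with density $\rho$} if, for every $B\ge1$,
\begin{equation}\label{eq:regular}
\sum_{m\le x}\bigl(1_{\cA}(m)-\rho(m)\bigr)m^{-it}\ll_B\frac{x}{(\log x)^B}\qquad(x\ge2,\ |t|\le x^2).
\end{equation}
The expected number of solutions to \eqref{eq:ineq} is then
\[
\Psi(N;\alpha)=2\sum_{n\in\cB,\ n\le N}\psi(n)\rho(\alpha n).
\]

\begin{thm}\label{thm:main}
For every $B\ge1$ there is an $A=A(B)$ with the following property. Let $\cA$ be regular with density $\rho$, let $\cB\subset\mathbb{N}$ be arbitrary, and let $\psi:\mathbb{N}\to(0,1]$ be non-increasing. Then for almost all $\alpha>0$ we have, as $N\to\infty$,
\[
R(N;\alpha)=\Psi(N;\alpha)+O\Biggl(\sum_{n\le N}\frac{\psi(n)}{(\log 2n)^B}+(\log N)^A\Biggr).
\]
\end{thm}

\begin{cor}\label{cor:asymp}
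For every $k\ge0$ there is an $A=A(k)$ with the following property. In the setting of Theorem \ref{thm:main}, suppose that for all large $x$,
\[
\rho(x)\gg\frac1{(\log x)^k},\qquad |\cB\cap[1,x]|\gg\frac{x}{(\log x)^k},\qquad\sum_{n\le x}\psi(n)\ge(\log x)^A.
\]
Then $R(N;\alpha)\sim\Psi(N;\alpha)$ for almost all $\alpha>0$.
\end{cor}

For an integer $\gamma$, let $\mathbb{P}_\gamma$ be the set of positive integers of the form $p+\gamma$ with $p$ prime.

\begin{cor}\label{cor:shifted}
Each set $\mathbb{P}_\gamma$ is regular with density $1/\log(x+2)$. In particular, if $\cA=\mathbb{P}_\gamma$, $\cB=\mathbb{P}_{\gamma'}$, and $\psi(n)=n^{-\tau}$ with $0\le\tau<1$, then for almost all $\alpha>0$,
\[
R(N;\alpha)\sim\frac{2N^{1-\tau}}{(1-\tau)(\log N)^2}.
\]
\end{cor}

Some hypothesis involving large $t$ is unavoidable. Take $t=X^{3/2}$ and $\psi(n)=n^{-3/4}$, and suppose that in a long range around $X$ both sets consist of the $n$ with $|n^{it}-1|<1/2$. Then \eqref{eq:ineq} has no solution with $n\asymp X$ whenever $|\alpha^{it}-1|>3/2$, which is the case for a positive proportion of $\alpha\in[1,2]$.

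Corollary \ref{cor:asymp} misses functions such as $\psi(n)=(\log n)^2/n$, for which \eqref{eq:div} diverges slowly. For the primes we can treat these by an additional argument.

\begin{thm}\label{thm:primes}
Let $\cA=\cB$ be the set of primes. Suppose that $\psi$ is non-increasing and satisfies \eqref{eq:div}, and that $n\psi(n)(\log n)^{-\kappa}$ is eventually non-increasing for some $\kappa\ge0$. Then for almost all $\alpha>0$,
\begin{equation}\label{eq:primes}
R(N;\alpha)\sim2\sum_{\substack{q\le N\\ q\text{ prime}}}\frac{\psi(q)}{\log q}.
\end{equation}
\end{thm}

Let $A=A(1)$ be as in Corollary \ref{cor:asymp}. If $n\psi(n)(\log n)^{-A}$ is eventually monotone, in either direction, then that corollary or Theorem \ref{thm:primes} applies. So \eqref{eq:primes} holds for every non-increasing logarithmico-exponential function $\psi$ that satisfies \eqref{eq:div}.

The proofs rest on a bound for $\sum a_mb_n\phi(m/n)$, where the coefficients are arbitrary and $\phi$ may oscillate on almost the scale of the gaps between the fractions. As in the orthogonality criterion of K\'atai \cite{Katai} and of Bourgain, Sarnak, and Ziegler \cite{BSZ}, we weight $n$ by the number of its prime factors in a given range. The Tur\'an--Kubilius inequality, which normally justifies this, saves far too little for sets as thin as the primes. We insert the weight after applying Cauchy--Schwarz along progressions modulo $n$, and at that stage it can be justified with a power saving. The remaining step follows Matom\"aki and Radziwi{\l}{\l} \cite{MR}.

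A proof of the Riemann hypothesis has recently been reported (see \cite{Goldbach}). We do not use it. It would shorten our argument when $\cA$ is the set of primes, but it gives no information about a general regular set, and we know of no way to obtain the case $\gamma\gamma'\ne0$ of Corollary \ref{cor:shifted} from it.

One question is left open: does \eqref{eq:primes} hold for all non-increasing $\psi$ satisfying \eqref{eq:div}? Our results do not cover functions for which the series diverges slowly and in isolated bursts.

The symbols $O$, $o$, $\ll$, $\asymp$, and $\sim$ have their usual meanings. Implied constants may depend on the sets, on $\psi$ and $\rho$, and on the fixed parameters $B$ and $C\ge2$; in statements about almost all $\alpha$ they may also depend on $\alpha$. The variable $X$ is always sufficiently large, and $L=\log X$. We write $e(x)=e^{2\pi ix}$, $\E$ for an average over a finite set, and $d(n)$ and $\omega(n)$ for the numbers of divisors and of prime divisors of $|n|$. A function is $V$-Lipschitz if $|f(x)-f(y)|\le V|x-y|$.

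\section{Bilinear estimates}

Let $\cU$ be the set of primes in $(U,2U]$. We measure how much a function resembles its own dilates by
\[
\cD(\phi)=\E_{u,u'\in\cU}\left|\int_0^\infty\phi(y)\overline{\phi(uy/u')}\,dy\right|^2.
\]
The aim of this section is the following inequality.

\begin{prop}\label{prop:dilation}
Suppose that $U\ge L$, $T\ge1$, and $TU^{50}\le X^2$. Let $a_m$ and $b_n$ be supported on $[X,CX]$ and bounded by $1$. Let $\phi:\mathbb{R}\to\mathbb{C}$ be supported on $[1/C,C]$, bounded by $1$, and $T$-Lipschitz. Then
\[
\Biggl|\frac1{X^2}\sum_{m,n}a_mb_n\phi(m/n)\Biggr|^2\ll U^{-1/3}+\cD(\phi)^{1/2}.
\]
\end{prop}

We first need two lemmas on Riemann sums.

\begin{lem}\label{lem:riemann}
Let $J$ be $1$-periodic, bounded by $1$, and $V$-Lipschitz, where $V\ge2$. For any real numbers $\beta_n$,
\[
\sum_{n\ge1}\Biggl|\frac1n\sum_{c=0}^{n-1}J\Bigl(\frac{c+\beta_n}{n}\Bigr)-\int_0^1J\Biggr|\ll V^{1/2}(\log V)^{3/2}.
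\]
\end{lem}

\begin{proof}
If $J_r$ are the Fourier coefficients of $J$, the $n$th term is at most the sum of $|J_r|$ over the non-zero multiples $r$ of $n$. The left side is therefore at most $\sum_{r\ne0}d(r)|J_r|$. Now apply Cauchy--Schwarz, using
\[
\sum_r\Bigl(1+\frac{r^2}{V^2}\Bigr)|J_r|^2\ll1,\qquad\sum_{r\ne0}\frac{d(r)^2}{1+r^2/V^2}\ll V(\log V)^3.
\]
The first of these is Parseval's identity for $J$ and $J'$, and the second follows from $\sum_{r\le x}d(r)^2\ll x(\log 2x)^3$.
\end{proof}

\begin{lem}\label{lem:periodic}
Let $g$ be supported on $[-C,C]$, bounded by $1$, and $V$-Lipschitz, where $V\ge2$. For any integers $a$ and $Q\ge1$,
\begin{equation}\label{eq:class}
\sum_{n\le CX}\Biggl|\sum_{m\equiv a\ (Q)}g(m/n)-\frac nQ\int g\Biggr|\ll X(QV)^{1/2}(\log QV)^{3/2}.
\end{equation}
Suppose also that $P:\mathbb{Z}^2\to\mathbb{C}$ is bounded by $1$, has period $Q$ in each variable, and has mean value $P_0$. Then
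\begin{equation}\label{eq:periodic}
\sum_{X\le n\le CX}\sum_{m\in\mathbb{Z}}P(m,n)g(m/n)\ll|P_0|X^2+XQ^{3/2}V^{1/2}(\log QV)^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
The function $J(\theta)=\sum_{i\in\mathbb{Z}}g(Q(\theta+i))$ is $O(1)$ and $O(QV)$-Lipschitz, with mean $Q^{-1}\int g$. Lemma \ref{lem:riemann} with $\beta_n=a/Q$ gives \eqref{eq:class}. For \eqref{eq:periodic}, apply \eqref{eq:class} to each class $a$ modulo $Q$, and note that $\sum_n n(\E_aP(a,n)-P_0)\ll QX$ by partial summation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dilation}]
Write $S=\sum a_mb_n\phi(m/n)$. Put $D=U^3$ and let $\cH$ be the set of primes in $(D,2D]$. The letters $u$ and $h$, with or without decorations, will range over $\cU$ and $\cH$. For $n\ge1$ and $c$ modulo $n$, define
\[
Z(n,c)=\E_h\sum_{m\equiv hc\ (n)}a_m\phi(m/n).
\]
This vanishes unless $X/C\le n\le C^2X$, and it is always $O(1)$.

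If $h\nmid n$, then $hc$ runs over all residues as $c$ does. Since only $O(L)$ primes divide $n$,
\[
\sum_{c\ (n)}Z(n,c)=\sum_ma_m\phi(m/n)+O(XL/|\cH|).
\]
Multiplying by $b_n$, summing, and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:firstCS}
\frac{|S|^2}{X^2}\ll\sum_{n,c}|Z(n,c)|^2+\frac{X^2}U=\Sigma_1-\Sigma_2+\frac{X^2}{U},
\end{equation}
where, with $\lambda(n)=\E_u(u1_{u\mid n}-1)$,
\[
\Sigma_1=\E_u\,u\sum_{u\mid n}\sum_{c\ (n)}|Z(n,c)|^2,\qquad\Sigma_2=\sum_n\lambda(n)\sum_{c\ (n)}|Z(n,c)|^2.
\]

We begin by showing that
\begin{equation}\label{eq:sigma2}
\Sigma_2\ll X^2U^{-1/3}.
\end{equation}
Expand the square, with variables $h,m$ and $h',m'$. Since $\sum_{n\le C^2X}|\lambda(n)|\ll X$, the terms with $h=h'$ contribute $O(X^2/|\cH|)$. If $h\ne h'$, then $h$ and $h'$ are coprime, so the system $hc\equiv m$, $h'c\equiv m'$ modulo $n$ has one solution if $n$ divides
\[
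\ell=h'm-hm',
\]
and none otherwise. There are $O(X/D)$ pairs $(m,m')$ with $\ell=0$, and these contribute $O(X^2/D)$. In the remaining terms, write $\ell=kn$ with $0<|k|\le2C^2D$, and sum over $k$ in place of $n$. Put
\[
P(m,m')=u1_{uk\mid\ell}-1_{k\mid\ell},\qquad g(x)=\phi\Bigl(\frac{kx}{h'x-h}\Bigr)\overline{\phi\Bigl(\frac{k}{h'x-h}\Bigr)},
\]
with $g(h/h')=0$. Then $g(m/m')=\phi(m/n)\overline{\phi(m'/n)}$, and so
\begin{equation}\label{eq:switched}
\Sigma_2\ll\sum_{X\le m'\le CX}\sum_{m\in\mathbb{Z}}\Biggl|\E_{u,h,h'}1_{h\ne h'}\sum_kP(m,m')g(m/m')\Biggr|+\frac{X^2}U.
\end{equation}
Each $g$ is supported on $[C^{-2},C^2]$. On its support, $y=k/(h'x-h)$ is bounded and $|dy/dx|=h'y^2/|k|\ll D$. Hence $g$ is $O(DT)$-Lipschitz.

Only $O(X^2)$ pairs $(m,m')$ contribute to \eqref{eq:switched}. Apply Cauchy--Schwarz to them, and mark the second copy of each parameter with a subscript $1$. To prove \eqref{eq:sigma2}, it is enough to show that
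\begin{equation}\label{eq:secondmoment}
\E_{u,h,h'}\E_{u_1,h_1,h_1'}\sum_{k,k_1}\Biggl|\sum_{m,m'}(P\overline{P_1})(m,m')\,(g\overline{g_1})(m/m')\Biggr|\ll\frac{X^2(\log U)^5}U,
\end{equation}
where terms with $h=h'$ or $h_1=h_1'$ are omitted.

We use \eqref{eq:periodic} with $Q=uu_1|kk_1|\ll U^8$ and $V\ll U^3T$. As $P\overline{P_1}\ll U^2$ and there are $O(U^6)$ pairs $(k,k_1)$, the second term of \eqref{eq:periodic} contributes
\[
\ll U^8\cdot XU^{12}(U^3T)^{1/2}L^{3/2}\le XT^{1/2}U^{23}\le X^2U^{-2}.
\]
For the first term we need the mean of $P\overline{P_1}$. We have
\[
P(m,m')=\frac1{|k|}\sum_{\substack{r\ (uk)\\u\nmid r}}e\Bigl(\frac{r\ell}{uk}\Bigr).
\]
The summands are distinct characters of $\mathbb{Z}^2$. They lie in a cyclic group of order $u|k|$, their orders are divisible by $u$, and they are trivial at $(h,h')$. The mean of $P\overline{P_1}$ is $1/|kk_1|$ times the number of characters that occur in both $P$ and $P_1$. It is therefore at most
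\begin{equation}\label{eq:gcd}
\frac{\gcd(uk,u_1k_1)}{|kk_1|}.
\end{equation}
A common character is trivial at both $(h,h')$ and $(h_1,h_1')$, so its order divides $\Delta=hh_1'-h'h_1$. Thus the mean vanishes unless both $u$ and $u_1$ divide each of $\Delta$, $uk$, and $u_1k_1$.

Given $h',h_1,h_1'$, the condition $u\mid\Delta$ confines $h$ to one class modulo $u$, so it holds for a proportion $O((\log U)/U)$ of the choices. Recall also that $\sum_{k,k_1\le K}\gcd(k,k_1)/kk_1\ll(\log K)^3$. If $u=u_1$, the sum of \eqref{eq:gcd} over $k,k_1$ is $O(U(\log U)^3)$. If $u\ne u_1$, only terms with $u_1\mid k$ and $u\mid k_1$ matter, and their sum is $O((\log U)^3)$. In all, the means contribute
\[
\ll X^2\cdot\frac{\log U}{U}\Bigl(\frac U{|\cU|}+1\Bigr)(\log U)^3\ll\frac{X^2(\log U)^5}{U}.
\]
This proves \eqref{eq:secondmoment}, and hence \eqref{eq:sigma2}.

We turn to $\Sigma_1$. Write $n=un_0$ and $c=c_0+sn_0$, with $0\le c_0<n_0$ and $0\le s<u$. We may assume that $X/(2CU)\le n_0\le Y$, where $Y=C^2X/U$. With $\theta=c_0/n_0$, we have
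\[
Z(un_0,c_0+sn_0)=\E_h\sum_{j\equiv hs\ (u)}a_{hc_0+jn_0}\,\phi\Bigl(\frac{h\theta+j}u\Bigr).
\]
Give the functions on $\cH\times\mathbb{Z}$ the inner product coming from $\E_h\sum_j$. The right side is the inner product of
\[
\xi_{u,s}(h,j)=1_{j\equiv hs\ (u)}\,\phi\Bigl(\frac{h\theta+j}u\Bigr)
\]
with the vector $(\overline{a_{hc_0+jn_0}})_{h,j}$. The latter does not depend on $u$ or $s$, and its squared norm is $O(U)$. Also $\|\xi_{u,s}\|^2\ll1$. The operator norm of a Gram matrix is at most its largest diagonal entry plus the Hilbert--Schmidt norm of its off-diagonal part. Therefore
\begin{equation}\label{eq:bessel}
\sum_{u,s}|Z(un_0,c_0+sn_0)|^2\ll U\bigl(1+J(\theta)^{1/2}\bigr),
\end{equation}
where $J(\theta)$ is the sum of $|\langle\xi_{u,s},\xi_{u',s'}\rangle|^2$ over $(u,s)\ne(u',s')$.

For a fixed $u$, the vectors $\xi_{u,s}$ have disjoint supports, because $u\nmid h$. For $u\ne u'$, the Chinese remainder theorem combines $s$ and $s'$ into a class $\sigma$ modulo $uu'$. We find that
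\[
J(\theta)=\sum_{u\ne u'}\sum_{\sigma\ (uu')}\bigl|\E_hG_{u,u'}(h(\theta+\sigma))\bigr|^2,
\]
where $G_{u,u'}$ has period $uu'$ and equals $\phi(y/u)\overline{\phi(y/u')}$ for $0\le y\le uu'$. (This product is supported on $[U/C,2CU]$, which lies inside $(0,uu')$.) In particular, $J$ is $1$-periodic, $O(U^4)$, and $O(U^6T)$-Lipschitz. By Lemma \ref{lem:riemann},
\begin{equation}\label{eq:Jsum}
\begin{split}
\sum_{n_0\le Y}\sum_{c_0}J(c_0/n_0)&\ll Y^2\int_0^1J+YU^5T^{1/2}L^{3/2}\\
&\ll Y^2\Bigl(1+\int_0^1J\Bigr).
\end{split}
\end{equation}

To estimate the integral, fix $u\ne u'$ and write $G_{u,u'}(y)=\sum_l\gamma_le(ly/uu')$. Parseval's identity gives
\[
uu'\sum_l|\gamma_l|^2\ll U,\qquad uu'\sum_ll^2|\gamma_l|^2\ll U^3T^2\le UX^4.
\]
Since $1+\omega(l)\ll L+l^2/X^4$ for $l\ne0$, Cauchy--Schwarz yields
\begin{align*}
\int_0^{uu'}|\E_hG_{u,u'}(hz)|^2\,dz&=uu'|\gamma_0|^2+\frac{uu'}{|\cH|^2}\sum_{r\ne0}\Biggl|\sum_{h\mid r}\gamma_{r/h}\Biggr|^2\\
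&\le uu'|\gamma_0|^2+\frac{uu'}{|\cH|}\sum_{l\ne0}(1+\omega(l))|\gamma_l|^2\\
&\ll\left|\int\phi(y)\overline{\phi(uy/u')}\,dy\right|^2+\frac{UL}{|\cH|}.
\end{align*}
Summing over $u\ne u'$, we get $\int_0^1J\ll|\cU|^2(\cD(\phi)+(\log U)/U)$. Now \eqref{eq:bessel}, \eqref{eq:Jsum}, and Cauchy--Schwarz show that
\[
\Sigma_1\ll\frac{U^2Y^2}{|\cU|}\Bigl(1+\int_0^1J\Bigr)^{1/2}\ll X^2\bigl(\cD(\phi)^{1/2}+U^{-1/3}\bigr).
\]
Together with \eqref{eq:firstCS} and \eqref{eq:sigma2}, this proves the proposition.
\end{proof}

\section{From dilations to Dirichlet polynomials}

We now trade the condition on $\phi$ for a condition on the coefficients.

\begin{prop}\label{prop:ratio}
Let $B\ge1$ and $A\ge20001B$. Let $a_m$ and $b_n$ be supported on $[X,CX]$ and bounded by $1$, and suppose that
\begin{equation}\label{eq:sup}
\sum_ma_mm^{-it}\ll XL^{-A}\qquad(|t|\le X^2).
\end{equation}
If $\phi$ is supported on $[1/C,C]$, bounded by $1$, and $O(X^2L^{-A})$-Lipschitz, then
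\[
\sum_{m,n}a_mb_n\phi(m/n)\ll X^2L^{-B}.
\]
\end{prop}

Here and in Section \ref{sec:cor} we use a standard estimate. If $f$ is real and smooth on an interval $I\subset[M,CM]$, and $|f^{(r)}|\asymp FM^{-r}$ there for $r=1,2,3$, then
\begin{equation}\label{eq:vdc}
\sum_{m\in I}e(f(m))\ll\frac MF+M^{1/2}F^{1/6}+M^{5/6}.
\end{equation}
This follows from the Kusmin--Landau inequality when $F/M$ is small, and from van der Corput's third derivative test otherwise; see Chapter 2 of \cite{GK}.

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Put $U=L^{400B}$, $H=U^{50}$, and $T=X^2/H$. Let $K(y)=T\max(0,1-T|y|)$ and
\[
F(y)=\frac1{X^2}\sum_{m,n}a_mb_nK\Bigl(y-\log\frac mn\Bigr).
\]
The Lipschitz condition gives
\[
\frac1{X^2}\sum_{m,n}a_mb_n\phi(m/n)=\int F(y)\phi(e^y)\,dy+O(HL^{-A}).
\]
As $HL^{-A}\le L^{-B}$, it suffices to show that $\|F\|_2^2\ll U^{-1/200}$.

We want to use $F$ itself as a test function, so we first replace it by something bounded. There are $O(X^2/r^2)$ pairs with $\gcd(m,n)=r$, and for these the points $\log(m/n)$ are spaced $\gg r^2/X^2$ apart. Their contribution to $F$ has $L^1$ norm $O(r^{-2})$ and supremum $O(r^{-2}+H^{-1})$, and hence $L^2$ norm $O(r^{-2}+r^{-1}H^{-1/2})$. Write $F=F_1+F_2$, where $F_1$ comes from $r\le H$ and $F_2$ from $H<r\le CX$. Then
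\[
\|F_1\|_\infty\ll1,\qquad\|F_2\|_2\ll LH^{-1/2}\ll U^{-1}.
\]

Let $f=K*\overline{F_1}$, and put $\phi_0(x)=x^{-1/2}f(\log x)$ for $x>0$. Then $\phi_0$ is supported on $[1/2C,2C]$, is $O(1)$, and is $O(T)$-Lipschitz. Moreover,
\[
\int F\overline{F_1}=\frac1{X^2}\sum_{m,n}a_m\Bigl(\frac mX\Bigr)^{1/2}b_n\Bigl(\frac Xn\Bigr)^{1/2}\phi_0(m/n).
\]
Proposition \ref{prop:dilation} gives $\|F\|_2^2\ll U^{-1/6}+\cD(\phi_0)^{1/4}$. It remains to prove that $\cD(\phi_0)\ll U^{-1/50}$.

Write $\widehat f(t)=\int f(y)e^{-ity}\,dy$ and $w=|\widehat K\widehat{F_1}|^2$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\begin{split}
\cD(\phi_0)&\ll\E_{u,u'}\left|\int w(t)(u/u')^{it}\,dt\right|^2\\
&=\iint w(t)w(t')\bigl|\E_uu^{i(t-t')}\bigr|^2\,dt\,dt'.
\end{split}
\end{equation}
Since $\widehat K(t)\ll\min(1,T^2/t^2)$, we have $\int w\ll1$, and the part of this integral with $|t|>X^2$ is $O(H^{-4})$. Let
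\[
\mathcal{E}=\bigl\{s:\ |s|\le2X^2,\ |\E_uu^{is}|>U^{-1/100}\bigr\}.
\]
Then \eqref{eq:plancherel} implies
\begin{equation}\label{eq:exceptional}
\cD(\phi_0)\ll U^{-1/50}+\sup_{\mathcal{T}}\int_{\mathcal{T}}w,
\end{equation}
where $\mathcal{T}$ runs over the subsets of $[-X^2,X^2]$ of measure at most $|\mathcal{E}|$.

As in \cite{MR}, we bound $|\mathcal{E}|$ with a high moment. Take $k=\lfloor2L/\log2U\rfloor$. The polynomial $(\sum_uu^{is})^k$ has length at most $X^2$, and its coefficients are at most $k!$ and sum to $|\cU|^k$. The mean value theorem \cite[Theorem 9.1]{IK} and the inequality $k\le U^{1/100}$ give
\[
|\mathcal{E}|\ll X^2\Bigl(\frac{kU^{1/50}}{|\cU|}\Bigr)^k\le X^2(2U)^{-19k/20}\ll X^{1/10}U\ll X^{1/6}.
\]
Next we use the Hal\'asz--Montgomery argument. By duality, Schur's test, and \eqref{eq:vdc},
\begin{align*}
\int_{\mathcal{T}}\Biggl|\sum_nb_nn^{it}\Biggr|^2dt&\le\Biggl(\sum_n|b_n|^2\Biggr)\sup_{t\in\mathcal{T}}\int_{\mathcal{T}}\Biggl|\sum_{X\le n\le CX}n^{i(t-t')}\Biggr|\,dt'\\
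&\ll X\bigl(XL+|\mathcal{T}|X^{5/6}\bigr)\ll X^2L.
\end{align*}
Finally, $w\le2|\widehat F|^2+2|\widehat{F_2}|^2$ and
\[
\widehat F(t)=X^{-2}\widehat K(t)\sum_ma_mm^{-it}\sum_nb_nn^{it}.
\]
So \eqref{eq:sup} gives $\int_{\mathcal{T}}w\ll L^{1-2A}+U^{-2}\ll U^{-2}$. By \eqref{eq:exceptional}, this is enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We start with a single dyadic range of denominators. The second alternative in the next lemma will be used in Section \ref{sec:primes}.

\begin{lem}\label{lem:block}
For every $B\ge1$ there is an $A=A(B)$ with the following property. Let $\cA$ be regular with density $\rho$. Let $0<\delta\le1/X$, and let $0\le\delta_n\le\delta$ for $X<n\le2X$. Put
\[
Y(\alpha)=\sum_{X<n\le2X}\sum_{m\in\cA}1_{|\alpha-m/n|<\delta_n},\qquad M(\alpha)=\sum_{X<n\le2X}2n\delta_n\rho(\alpha n).
\]
Let $g$ be measurable, supported on $[1/C,C]$, and bounded by $1$. If either $\delta\ge L^A/X^2$ or $g$ is $X^2L^{-A}$-Lipschitz, then
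\[
\int g(\alpha)\bigl(Y(\alpha)-M(\alpha)\bigr)\,d\alpha\ll\delta X^2L^{-B}.
\]
\end{lem}

\begin{proof}
Let $E=\lceil L^B\rceil$. Rounding each $\delta_n$ down to a multiple of $\delta/E$ changes the integral by $O(\delta X^2/E)$. Let $\eta$ be one of the $E$ possible positive values after rounding, and let $\mathcal{N}$ be the set of $n$ with $\delta_n=\eta$. Put
\[
\phi(x)=\frac1{2\eta}\int_{x-\eta}^{x+\eta}g.
\]
It is enough to prove that
\begin{equation}\label{eq:oneclass}
\sum_{n\in\mathcal{N}}\sum_{m\in\cA}\phi(m/n)=\sum_{n\in\mathcal{N}}n\int g(\alpha)\rho(\alpha n)\,d\alpha+O(X^2E^{-2}).
\end{equation}

The function $\phi$ is supported on $[1/2C,2C]$ and is $O(X^2L^{B-A})$-Lipschitz under either hypothesis. Apply Proposition \ref{prop:ratio} with $X/2C$, $8C^2$, and $2B$ in place of $X$, $C$, and $B$, taking $b_n=1_{\mathcal{N}}(n)$ and $a_m=1_{\cA}(m)-\rho(m)$ for $X/2C\le m\le4CX$. Condition \eqref{eq:sup} follows from \eqref{eq:regular}. If $A$ is large enough in terms of $B$, we may therefore replace the sum over $m\in\cA$ by a sum over all $m$ with weight $\rho(m)$.

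Now divide $(X,2X]$ into $E^2$ equal intervals. If $n$ lies in the interval with left endpoint $n_0$, then $\rho(m)=\rho(n_0m/n)+O(E^{-2})$, because $x\rho'(x)$ is bounded. For the same reason,
\[
\int\rho(n_0x)\phi(x)\,dx=\int g(\alpha)\rho(\alpha n)\,d\alpha+O(E^{-2}+\eta).
\]
On each interval, apply \eqref{eq:class} with $Q=1$ to the function $\rho(n_0x)\phi(x)$. The errors from \eqref{eq:class} add up to $O(E^2X^2L^{(B-A+3)/2})$, and \eqref{eq:oneclass} follows for $A$ large enough.
\end{proof}

To prove the theorem, we may assume that $B$ is an integer and restrict $\alpha$ to $I=[1/C,C]$. For $2^j\le N\le2^{j+1}$, let $R_j(N;\alpha)$ and $\Psi_j(N;\alpha)$ be the parts of $R(N;\alpha)$ and $\Psi(N;\alpha)$ with $n>2^j$. These have the form of $Y$ and $M$ in Lemma \ref{lem:block}, with $X=2^j$ and $\delta=\psi(2^j)/2^j$. Put
\[
\nu_j=\delta X^2=2^j\psi(2^j),
\]
and let $A_0\ge1$ be the constant that the lemma assigns to $2B+2$.

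Suppose first that $\nu_j\ge j^{A_0}$, and let $N_i=2^j(1+ij^{-B})$ for $0\le i\le j^B$. Taking $g$ to be the sign of $Y-M$ on $I$ for each $i$, we obtain
\[
\int_I\max_i|R_j(N_i;\alpha)-\Psi_j(N_i;\alpha)|\,d\alpha\ll\nu_jj^{-B-2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, for almost all $\alpha\in I$ the maximum exceeds $\nu_jj^{-B}$ for only finitely many such $j$. Both $R_j$ and $\Psi_j$ are non-decreasing in $N$, and $\Psi_j$ grows by $O(\nu_jj^{-B})$ from one $N_i$ to the next. Hence $R_j-\Psi_j\ll\nu_jj^{-B}$ throughout the dyadic range.

Suppose instead that $\nu_j<j^{A_0}$. Then $\Psi_j\ll j^{A_0}$ and
\[
\int_IR_j(2^{j+1};\alpha)\,d\alpha\ll j^{A_0}.
\]
The same argument shows that $R_j\ll j^{A_0+2}$ for these $j$, for almost all $\alpha\in I$.

We now sum over all $j$ with $2^j<N$. Since $\psi$ is non-increasing,
\[
\nu_jj^{-B}\ll\sum_{2^{j-1}<n\le2^j}\frac{\psi(n)}{(\log2n)^B},
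\]
and the theorem follows with $A=A_0+3$.

\section{Proofs of Corollaries \ref{cor:asymp} and \ref{cor:shifted}}\label{sec:cor}

Under the hypotheses of Corollary \ref{cor:asymp}, for fixed $\alpha$ and large $x$ we have
\[
\sum_{n\in\cB,\ n\le x}\rho(\alpha n)\gg\frac{x}{(\log x)^{2k}}\gg\sum_{n\le x}\frac1{(\log2n)^{2k}}.
\]
As $\psi$ is non-increasing, partial summation gives
\[
1+\Psi(N;\alpha)\gg\sum_{n\le N}\frac{\psi(n)}{(\log2n)^{2k}}\gg(\log N)^{A-2k}.
\]
If we take $B=2k+1$ in Theorem \ref{thm:main} and choose $A$ large enough, both error terms are $o(\Psi(N;\alpha))$. This proves Corollary \ref{cor:asymp}.

The formula in Corollary \ref{cor:shifted} follows from this and the prime number theorem once we know that $\mathbb{P}_\gamma$ is regular. We check \eqref{eq:regular} at $x=X$. Small terms and higher prime powers can be discarded, so by partial summation it suffices to show that
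\begin{equation}\label{eq:shiftedsum}
\sum_{y<n\le y'}(\Lambda(n)-1)(n+\gamma)^{-it}\ll yL^{-B}
\end{equation}
for $XL^{-B}\le y\le2X$, $y'\le2y$, and $|t|\le X^2$. Note that $|t|\le y^{2.01}$.

The Vinogradov--Korobov zero-free region (see Chapter 8 of \cite{IK}) and Perron's formula give the standard bound
\[
\sum_{n\le z}(\Lambda(n)-1)n^{-it}\ll z\exp\bigl(-(\log z)^{1/4}\bigr)\qquad(|t|\le z^3).
\]
This settles the case $\gamma=0$. Let $B'$ be a large constant. If $|t|\le yL^{B'}$, then $(1+\gamma/n)^{-it}$ has total variation $O(L^{B'})$ on $[y,2y]$, and \eqref{eq:shiftedsum} follows by partial summation. So assume that $\gamma\ne0$ and $|t|>yL^{B'}$.

Apply Vaughan's identity \cite[Chapter 13]{IK} with both parameters equal to $y^{1/10}$. The Type I sums, and the contribution of the term $-1$ in \eqref{eq:shiftedsum}, are
\[
\ll L\sum_{r\le y^{1/5}}\max_{I\subset(y/r,2y/r]}\Biggl|\sum_{m\in I}(m+\gamma/r)^{-it}\Biggr|,
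\]
where $I$ denotes an interval. By \eqref{eq:vdc} with $F=|t|$, this is $O(y^{19/20})$.

There remain $O(L^2)$ Type II sums
\[
S=\sum_{\substack{M<m\le2M,\ N<n\le2N\\y<mn\le y'}}c_mc'_n(mn+\gamma)^{-it},
\]
with $MN\asymp y$, $y^{1/10}\ll N\le M$, $c_m\ll d(m)L$, and $c_n'\ll d(n)L$. Cauchy--Schwarz in $m$ leads to sums over intervals with phase
\[
t\log(m+\gamma/n_1)-t\log(m+\gamma/n_2).
\]
For $n_1\ne n_2$, the estimate \eqref{eq:vdc} applies with $F=|t||n_1-n_2|/MN^2\ll M^{2.02}$, and bounds such a sum by $O(yL^{-B'}|n_1-n_2|^{-1}+M^{6/7})$. Consequently
\[
|S|^2\ll y^2L^{O(1)}\bigl(N^{-1}+L^{-B'}+M^{-1/7}\bigr),
\]
where the exponent $O(1)$ is absolute. Taking $B'$ large proves \eqref{eq:shiftedsum}.

\section{Proof of Theorem \ref{thm:primes}}\label{sec:primes}

A single dyadic range may now hold too few solutions for its count to concentrate, so we estimate the covariances between different ranges. Lemma \ref{lem:block} will handle ranges that are far apart. For nearby ranges we follow Harman \cite{HarmanIII} in using an upper bound sieve. The form that we need is as follows.

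\begin{lem}\label{lem:sieve}
Let $X^{9/10}\le Z\le X$ and $0<|h|\le X^{1/2}$. The number of solutions to $pq'-p'q=h$ in primes exceeding $X^{1/2}$, with $X<q'\le2X$, $p'\le CX$, and $q\le2Z$, is
\[
\ll XZL^{-4}(\log\log16|h|)^3.
\]
\end{lem}

\begin{proof}
Fix the prime $r=q'$. By completion and Weil's bound for Kloosterman sums (see Chapters 11 and 12 of \cite{IK}), if $r\nmid a$ and $I_1,I_2$ are intervals of length $O(r)$, then the number of $(x,y)\in I_1\times I_2$ with $xy\equiv a\pmod r$ is $|I_1||I_2|/r+O(r^{1/2}(\log r)^2)$.

Consider the positive integers $x\le CX$ and $y\le2Z$ with $xy\equiv-h\pmod r$. Let $z=X^{1/100}$ and $k\le z^2$. After a linear change of variables, the estimate just quoted shows that each class of $(x,y)$ modulo $k$ contains
\[
\frac{2CXZ}{k^2r}+O(X^{1/2}L^2)
\]
of these pairs. For a prime $\ell\nmid2h$, exactly $3\ell-2$ classes modulo $\ell$ satisfy $\ell\mid xy(xy+h)$. If $(x,y)=(p',q)$ comes from a solution, then $xy(xy+h)=p'qpr$ has no prime factor up to $z$. Selberg's sieve \cite[Chapters 3 and 4]{HR} bounds the number of such pairs by
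\begin{align*}
&\ll Z\prod_{\substack{\ell\le z\\\ell\nmid2h}}\Bigl(1-\frac{3\ell-2}{\ell^2}\Bigr)+\sum_{k\le z^2}3^{\omega(k)}k^2X^{1/2}L^2\\
&\ll ZL^{-3}(\log\log16|h|)^3+X^{3/5}.
\end{align*}
There are $O(X/L)$ choices of $r$, and the lemma follows.
\end{proof}

Fix a Lipschitz function $w$ with $0\le w\le1$ whose support is a compact subset of $[1/C,C]\setminus\{1\}$. It is enough to prove the theorem almost everywhere on $\{w>0\}$. All indices below are at least some large constant $j_0$, so solutions with $p=q$ do not occur on the support of $w$.

Let $Y_j(\alpha)$ and $M_j(\alpha)$ be the parts of $R$ and $\Psi$ coming from $2^j<q\le2^{j+1}$, with $\rho(x)=1/\log(x+2)$. Put
\[
\delta_j=\frac{\psi(2^j)}{2^j},\qquad\nu_j=4^j\delta_j,\qquad\mu_j=\frac{\nu_j}{j^2},\qquad S_J=\sum_{j\le J}\mu_j.
\]
By \eqref{eq:div}, $S_J\to\infty$, and by Chebyshev's estimates, $\mu_{j+1}\ll M_j\ll\mu_j$ on $[1/C,C]$. The hypothesis says that $\nu_jj^{-\kappa}$ is non-increasing. In particular $\mu_j\ll\mu_i$ for $j/2\le i\le j$, and
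\begin{equation}\label{eq:slow}
\nu_j\ll j^\kappa,\qquad S_j\ll j^{\kappa+1},\qquad\mu_j\ll S_j/j.
\end{equation}
Let $A$ be the constant that Lemma \ref{lem:block} assigns to $B=\kappa+4$. For $i\le j$, we will bound
\[
V_{ij}=\int w\,(Y_i-M_i)(Y_j-M_j)
\]
from above.

Suppose first that $j-i\ge(A+3)\log j$, and let $\eta=4^{-i}j^{-2}$. For each pair of distinct primes with $2^i<q\le2^{i+1}$ and $p\le2Cq$, take the trapezoid function that is $1$ within $\psi(q)/q$ of $p/q$ and falls to $0$ over a further distance $\eta$. Let $Y_i^+$ be the sum of these functions. Then $Y_i^+\ge Y_i$ on the support of $w$, and $\int w(Y_i^+-Y_i)\ll j^{-2}$.

The fractions $p/q$ are at least $4^{-i-1}$ apart, so at most $O(1+\nu_i)=O(j^\kappa)$ of the trapezoids meet at any point. Thus $j^{-\kappa}w(Y_i^+-M_i)$ is $O(1)$ and $O(4^ij^2)$-Lipschitz. Since $4^ij^2\le4^jj^{-A}$, Lemma \ref{lem:block} applies to a constant multiple of this function, with $X=2^j$. Using $Y_j\ge0$, we get
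\begin{equation}\label{eq:far}
V_{ij}\le\int w\,(Y_i^+-M_i)(Y_j-M_j)+\int w\,(Y_i^+-Y_i)M_j=O(\mu_jj^{-2}).
\end{equation}

Now suppose that $0\le j-i<(A+3)\log j$. Consider a fraction $p/q$ counted by $Y_i$ and a fraction $p'/q'$ counted by $Y_j$. Their intervals overlap in a set of length at most $2\delta_j$, and they are disjoint unless
\[
|pq'-p'q|\le8\cdot2^{i+j}\delta_i\le j^{O(1)}.
\]
If $pq'=p'q$, then the two pairs of primes coincide and $i=j$. Lemma \ref{lem:sieve}, with $3C$ in place of $C$, counts the pairs with each non-zero value of $pq'-p'q$. Hence
\[
\int wY_iY_j\ll1_{i=j}\,\mu_j+\delta_j\cdot2^{i+j}\delta_i\cdot\frac{2^{i+j}\log j}{j^4}\ll1_{i=j}\,\mu_j+\mu_i\mu_j\log j.
\]
The same upper bound holds for $V_{ij}$, since $V_{ij}\le\int w(Y_iY_j+M_iM_j)$.

Let $c=1/(2\kappa+2)$. By \eqref{eq:slow}, we have $(\log j)^2/j\ll S_j^{-c}$. Combining the two cases and using \eqref{eq:slow} again,
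\[
\int w\Biggl(\sum_{j\le J}(Y_j-M_j)\Biggr)^2\ll S_J+\sum_{j\le J}\mu_jS_j\frac{(\log j)^2}j\ll S_J^{2-c}.
\]
Let $J_k$ be the least $J$ with $S_J\ge k^{2/c}$. Since $\sum_kS_{J_k}^{-c}$ converges, Chebyshev's inequality and the Borel--Cantelli lemma give
\[
\sum_{j\le J_k}(Y_j-M_j)=o(S_{J_k})
\]
almost everywhere on $\{w>0\}$. Now $\sum_{j\le J}M_j\asymp S_J$, so $R(N;\alpha)\sim\Psi(N;\alpha)$ along the sequence $N_k=2^{J_k+1}$.

Finally, $\mu_J=o(S_J)$ implies that $S_{J_k}\sim k^{2/c}$. Therefore
\[
\Psi(N_{k+1};\alpha)-\Psi(N_k;\alpha)\ll S_{J_{k+1}}-S_{J_k}=o(\Psi(N_k;\alpha)).
\]
As $R$ and $\Psi$ are non-decreasing in $N$, the asymptotic extends to all $N$. Since $\rho(\alpha q)\sim1/\log q$, this is \eqref{eq:primes}.

\end{document}
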